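\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\def\dd{\mathrm{d}}
\def\pd{\partial}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\man{\mathcal{M}}
\def\tor{\mathfrak{t}}
\def\cyc{\sum_{\mathrm{cyc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Riemann tensor of higher-dimensional Kerr-NUT-(A)dS spaces as a Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matejov and Khavkine recently characterized the curvature tensors of the
Kerr-NUT-(A)dS family by two linear conditions: the integrability
condition of the principal tensor $h$, and the second Bianchi identity.
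Their proof uses extensive decompositions of tensor spaces and computer
algebra. We give a short proof that can be checked by hand and treats all
dimensions $D\ge4$ together. The first condition says that the tensor is
a sectional operator in the sense of Mishchenko and Fomenko. The second
then says that it is the Hessian, at $h$, of an invariant function on the
space of $2$-forms. The first Bianchi identity determines the form of
this function. No connection coefficients or curvature components are
needed as input. We also prove the converse, and we derive the
accompanying no-go theorem for $2$-forms from a single reflection.
\end{abstract}

\section{Introduction}

The \emph{Kerr-NUT-(A)dS} metrics~\cite{CLP} extend the rotating black
holes of general relativity to any dimension $D=2n+\eps$, $\eps\in\{0,1\}$.
Before the Einstein equations are imposed, they depend on $n$ arbitrary
functions of one variable. Their hidden symmetries are generated by a
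closed conformal Killing-Yano (CKY) $2$-form $h$, called the
\emph{principal tensor}; see~\cite{FKK} for a review. This article
concerns the extent to which $h$ determines the curvature.

\paragraph{The characterization: background and earlier work.}
The curvature of these metrics was computed by Hamamoto, Houri, Oota and
Yasui~\cite{HHOY}. Matejov and Khavkine~\cite{MK} (see also the
thesis~\cite{Thesis}) posed the inverse problem. They take an arbitrary
tensor $R$ with the symmetries of a Riemann tensor, and impose on it the
integrability condition of the CKY equation and the second Bianchi
identity of a fixed Kerr-NUT-(A)dS background. Their main
result~\cite[Thms.~5--8]{MK} is that $R$ is then the curvature of some
member of the family. To prove it, they split both conditions by Young
projectors, split the resulting equations into diagonal parts, and solve
the linear systems so obtained with the help of computer algebra. We know
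of no other proof.

\paragraph{Approach: sectional operators.}
We regard $R$ as a self-adjoint operator on $\mathfrak{so}(D)$ and reduce
the two conditions to
\begin{equation} \label{eq:two}
	[h,RB]=[S,B] \quad \text{for all } B\in\mathfrak{so}(D),
	\qquad\qquad \nabla S=R(\nabla h),
\end{equation}
where $S$ is a $2$-form commuting with $h$. These equations say that $S$
is a function of $h$ whose derivative is $R$. Since $R$ is self-adjoint,
it is a Hessian.

Several ingredients are borrowed. The first equation in~\eqref{eq:two}
defines the \emph{sectional operators} of Mishchenko and
Fomenko~\cite{MF}, and their normal form~\eqref{eq:Rsr} is classical.
Bolsinov, Kiosak and Matveev~\cite{BKM} found the analogous identity,
with symmetric tensors in place of $h$ and $S$, for the curvature of
projectively equivalent metrics. From that theory we take the use of
self-adjointness to eliminate $R$, and the construction of sectional
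operators by differentiating a matrix
function~\cite[Props.~5 and~2]{Bolsinov}. The eigenbasis of $h$ is a
standard tool. It is used in~\cite{MTC}, where the type~D property is
derived, and in the classification results of~\cite{KFK,HKWY}. Our
contribution is the reduction to~\eqref{eq:two} for an arbitrary tensor
$R$, and the resulting proof.

\paragraph{Summary of results.}
Theorem~\ref{th:IC} solves the integrability condition and
gives~\cite[Thms.~5, 6]{MK}. Theorems~\ref{th:Bianchi} and~\ref{th:PDE}
derive and solve the differential constraint and
give~\cite[Thms.~7, 8]{MK}. They are combined in Theorem~\ref{th:main}:
the solutions of the two conditions are exactly the tensors
\[
	R=-\frac12\Hess\sum_{\mu}
	\frac{Y_\mu(x_\mu)}{\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)},
\]
where $\pm\ii x_\mu$ are the non-zero eigenvalues of $h$ and the Hessian
is taken with respect to $h$. We do not assume that $R$ is independent of
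the Killing coordinates; this follows from the proof. So does the
curvature formula of~\cite{HHOY} and~\cite[Thm.~2]{MK}. The no-go
result~\cite[Thm.~3]{MK} is Theorem~\ref{th:nogo}. The only property of
the metrics that we quote is the CKY equation~\eqref{eq:CKY} itself.

\paragraph{Summary of contents.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:nogo},
which the main argument does not need, contains the no-go theorem.
Sections~\ref{sec:IC} and~\ref{sec:Bianchi} treat the algebraic and the
differential condition, respectively. Section~\ref{sec:discuss} comments
on the scope of the results.

\section{Preliminaries} \label{sec:prelim}

As in~\cite{MK}, the signature is Euclidean and $D=2n+\eps\ge4$. Greek
indices run from $1$ to $n$ and are summed only when a sum is displayed.
All fields are smooth.

\subsection{Two-forms and Riemann-symmetric tensors}

Let $V$ be a Euclidean space of dimension $D$. We identify $2$-forms with
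skew endomorphisms by $B(u,v)=\ip{Bu}{v}$, and give $\Lambda^2V$ the
scalar product $\ip AB=\frac12A_{ab}B^{ab}$. Thus
\[
	(u\wedge v)w=\ip uw v-\ip vw u, \qquad \ip{B}{u\wedge v}=\ip{Bu}{v}.
\]
Any endomorphism $L$ of $V$ acts on $\Lambda^2V$ by
\[
	L_*(u\wedge v)=Lu\wedge v+u\wedge Lv .
\]
The adjoint of $L_*$ is $(L^T)_*$. If $L$ is skew, then $L_*B=[L,B]$.

A \emph{Riemann-symmetric} (RS) tensor is a self-adjoint operator $R$ on
$\Lambda^2V$ that obeys the first Bianchi identity
\begin{equation} \label{eq:B1}
	\cyc R(u\wedge v)w=0 .
\end{equation}
Here and below, $\cyc$ is the cyclic sum over $u,v,w$. The components
$R_{abcd}$ are those of $R(u,v,w,z)=\ip{R(u\wedge v)}{w\wedge z}$, and
$R_{bd}=R^a{}_{bad}$. The Riemann tensor $R^g$ of a metric $g$ is given
on vectors by $[\nabla_u,\nabla_v]-\nabla_{[u,v]}=-R^g(u\wedge v)$, so
that $R^g=\mathrm{id}$ on the unit sphere.

\subsection{The Darboux basis}

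Every $2$-form can be written as
\[
	h=\sum_\mu x_\mu h_\mu, \qquad h_\mu=e_\mu\wedge\hat e_\mu,
\]
in an orthonormal \emph{Darboux basis} $e_\mu,\hat e_\mu$, completed by
$\hat e_0$ when $\eps=1$. We assume that $h$ is \emph{generic}, meaning
that the $x_\mu^2$ are distinct and non-zero.\footnote{When the $x_\mu$
are functionally independent, as in~\cite{MK}, this holds on a dense open
set. It holds everywhere on the coordinate domain of the
metric~\eqref{eq:metric}.} The $h_\mu$ are an orthonormal basis of an
abelian subalgebra $\tor\subset\Lambda^2V$. It generates the group
$U(1)^n$ of independent rotations of the $n$ planes.

Extend all products complex bilinearly, and put
$m_{\pm\mu}=(e_\mu\mp\ii\hat e_\mu)/\sqrt2$, together with $m_0=\hat e_0$
when $\eps=1$. The indices $j,k,l$ label these $D$ vectors. For
$A=\sum_\mu a_\mu h_\mu\in\tor$ we always set $a_{-\mu}=-a_\mu$ and
$a_0=0$. Then
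\begin{equation} \label{eq:null}
	\ip{m_j}{m_k}=\delta_{j,-k}, \qquad
	m_\mu\wedge m_{-\mu}=\ii h_\mu, \qquad
	Am_j=\ii a_jm_j .
\end{equation}
In particular, $h_*(m_j\wedge m_k)=\ii(x_j+x_k)\,m_j\wedge m_k$. The $D$
numbers $x_j$ are distinct. Hence $\ker h_*=\tor$, and $h_*$ is
invertible on $\tor^\perp$, whose complexification is spanned by the
$m_j\wedge m_k$ with $j\ne\pm k$.

When a generic $h$ varies smoothly, its Darboux basis can locally be
chosen smoothly. The derivative of an orthonormal basis is given by a
skew endomorphism $\omega$, so $\dot h_\mu=[\omega,h_\mu]$, which is
orthogonal to $\tor$. Therefore
\begin{equation} \label{eq:dot}
	\dot a_\mu=\ip{\dot A}{h_\mu}
	\qquad\text{whenever}\quad A=\sum_\mu a_\mu h_\mu .
\end{equation}
The dot may be an ordinary derivative in a fixed $V$, or a covariant
derivative on a manifold.

\subsection{The metric}

The off-shell Kerr-NUT-(A)dS metric, in coordinates $x_\mu$ and
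$\psi_0,\dots,\psi_{n-1+\eps}$, is the metric $g$ with orthonormal
coframe
\begin{equation} \label{eq:metric}
	e^\mu=\sqrt{\frac{U_\mu}{X_\mu}}\,\dd x_\mu, \qquad
	\hat e^\mu=\sqrt{\frac{X_\mu}{U_\mu}}\sum_{q=0}^{n-1}A^{(q)}_\mu\dd\psi_q, \qquad
	\hat e^0=\sqrt{\frac{c}{A^{(n)}}}\sum_{q=0}^{n}A^{(q)}\dd\psi_q ,
\end{equation}
where $\hat e^0$ is present only for $\eps=1$. Here
$U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)$, while $A^{(q)}$ is the $q$-th
elementary symmetric polynomial in $x_1^2,\dots,x_n^2$, and $A^{(q)}_\mu$
is the same with $x_\mu^2$ omitted. The functions $X_\mu(x_\mu)$ and the
constant $c$ are arbitrary, subject to $X_\mu/U_\mu>0$ and $c>0$. We work
where the $x_\mu^2$ are distinct and non-zero. The principal tensor
$h=\sum_\mu x_\mu e^\mu\wedge\hat e^\mu$ satisfies~\cite{KF,FKK}
\begin{equation} \label{eq:CKY}
	\nabla_uh=u\wedge\xi, \qquad \xi=\pd/\pd\psi_0 .
\end{equation}

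For a polynomial $p$ of degree less than $n$, Lagrange interpolation
reads $p(z)=\sum_\mu p(x_\mu^2)U_\mu^{-1}\prod_{\nu\ne\mu}(x_\nu^2-z)$.
Taking the coefficient of $z^{n-1}$, or setting $p=1$ and $z=0$, we get
\begin{equation} \label{eq:Lagrange}
	\sum_\mu\frac{p(x_\mu^2)}{U_\mu}=\text{const}, \qquad
	\sum_\mu\frac1{x_\mu^2U_\mu}=\frac1{A^{(n)}} .
\end{equation}

\section{Two-forms built from a totally zero weight tensor} \label{sec:nogo}

Following~\cite{MK}, we say that a tensor has \emph{totally zero weight}
if it is invariant under $U(1)^n$. By~\eqref{eq:null}, a $4$-tensor has
this property exactly when its components in the basis $m_j$ vanish
unless the four indices are, in some order, $j,-j,k,-k$. We will see that
the Kerr-NUT-(A)dS curvature is such a tensor.

\begin{theorem}[No-go theorem] \label{th:nogo}
Let $R$ be an RS tensor of totally zero weight. Every $2$-form $H$ built
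from $R$ and the metric by tensor products, contractions and linear
combinations vanishes.
\end{theorem}

\begin{proof}
Let $\theta$ be the orthogonal map that reverses
$\hat e_1,\dots,\hat e_n$ and fixes the other basis vectors, so that
$\theta m_j=m_{-j}$. Up to sign, the non-zero components of $R$ are of
the form $R(m_j,m_{-j},m_k,m_{-k})$ or $R(m_j,m_k,m_{-j},m_{-k})$.
Negating all indices preserves the former by antisymmetry in each pair,
and the latter by symmetry under exchange of the pairs. So $R$, and with
it $H$, is invariant under $U(1)^n$ and $\theta$. The first invariance
gives $H\in\tor$, and $\theta$ acts on $\tor$ as $-1$.
\end{proof}

\section{Solution of the integrability condition} \label{sec:IC}

This section is pointwise, and $h$ is any generic $2$-form. The
integrability condition imposed in~\cite{MK} on an RS tensor $R$ is
\begin{equation} \label{eq:IC}
	(D-2)R^{ab}{}_{e[c}h^e{}_{d]}
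	-\delta^{[a}_{[c}R^{b]}{}_{d]}{}^{ef}h_{ef}
	-2R^{[a}{}_e\delta^{b]}_{[c}h^e{}_{d]}=0 .
\end{equation}
We collect its last two terms into a single unknown $S$.

\begin{lemma} \label{lem:S}
An RS tensor $R$ satisfies~\eqref{eq:IC} if and only if
\begin{equation} \label{eq:sect}
	h_*R=S_*
\end{equation}
for some endomorphism $S$ of $V$. In that case $S$ is determined linearly
by $R$, and $S\in\tor$.
\end{lemma}

\begin{proof}
With $S_{ab}u^av^b=\ip{Su}{v}$, equation~\eqref{eq:sect} reads
\begin{equation} \label{eq:sectind}
	R^{ab}{}_{e[c}h^e{}_{d]}+2\delta^{[a}_{[c}S^{b]}{}_{d]}=0 .
\end{equation}
Contracting $a$ with $c$ and using~\eqref{eq:B1} gives
\[
	(D-2)S_{bd}+(\tr S)\,g_{bd}=R_{be}h^e{}_d-\tfrac12R_{bdef}h^{ef}.
\]
The right-hand side is trace-free. So $\tr S=0$, and $S$ must be the
right-hand side divided by $D-2$. With this value of $S$,
equation~\eqref{eq:sectind} is exactly~\eqref{eq:IC}.

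It remains to show that $S\in\tor$. The operator $S_*h_*=h_*Rh_*$ is
self-adjoint, so
\[
	S_*h_*+h_*(S^T)_*=0 .
\]
Fix $j\ne k$, and let $a$ and $b$ be the coefficients of $m_k$ in $Sm_j$
and $S^Tm_j$. For $l\notin\{j,k\}$, apply the last identity to
$m_j\wedge m_l$ and take the coefficient of $m_k\wedge m_l$:
\[
	a(x_j+x_l)+b(x_k+x_l)=0 .
\]
Since $D\ge4$, this holds for two different values of $x_l$. Hence
$b=-a$, and then $a(x_j-x_k)=0$, so $a=0$. Thus $Sm_j=\sigma_jm_j$ for
all $j$. Moreover,
\[
	\sigma_\mu+\sigma_{-\mu}=\ip{S_*h_\mu}{h_\mu}=-\ip{Rh_\mu}{h_*h_\mu}=0,
\]
and for $\eps=1$ the condition $\tr S=0$ gives $\sigma_0=0$.
By~\eqref{eq:null}, the real endomorphism $S$ lies in $\tor$.
\end{proof}

Now fix $S=\sum_\mu s_\mu h_\mu\in\tor$. For a self-adjoint $R$,
equation~\eqref{eq:sect} is equivalent to its adjoint $Rh_*=S_*$. Both
sides of the latter vanish on $\tor$. On $\tor^\perp$ it says that
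$R=S_*h_*^{-1}$, which is a product of commuting skew operators and hence
self-adjoint. A self-adjoint operator that preserves $\tor^\perp$ also
preserves $\tor$. So the self-adjoint solutions of~\eqref{eq:sect} are
exactly the operators $R=R_{s,r}$ defined by
\begin{equation} \label{eq:Rsr}
	R(m_j\wedge m_k)=\frac{s_j+s_k}{x_j+x_k}\,m_j\wedge m_k
	\quad(j\ne\pm k), \qquad
	Rh_\mu=\sum_\nu r_{\mu\nu}h_\nu ,
\end{equation}
where $r$ is any real symmetric matrix.

\begin{theorem}[Integrability condition] \label{th:IC}
The operator $R_{s,r}$ is an RS tensor if and only if
\begin{equation} \label{eq:r}
	r_{\mu\nu}=2\,\frac{x_\nu s_\mu-x_\mu s_\nu}{x_\mu^2-x_\nu^2}
	\qquad(\mu\ne\nu),
\end{equation}
and these are all the RS tensors that satisfy~\eqref{eq:IC}. They have
totally zero weight and form a space of dimension $2n$, with free
parameters $s_\mu$ and $r_{\mu\mu}$.
\end{theorem}

\begin{proof}
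By~\eqref{eq:Rsr}, $R_{s,r}$ commutes with $U(1)^n$. In view of
Lemma~\ref{lem:S}, we only have to impose~\eqref{eq:B1}. For a
self-adjoint $R$, the sum $\cyc R(u,v,w,z)$ is a $4$-form. Here it has
totally zero weight, so it suffices to evaluate it on
$(m_\mu,m_{-\mu},m_\nu,m_{-\nu})$ with $\mu\ne\nu$. By~\eqref{eq:null}
and~\eqref{eq:Rsr}, its value there is
\[
	-r_{\mu\nu}+\frac{s_\mu-s_\nu}{x_\mu-x_\nu}-\frac{s_\mu+s_\nu}{x_\mu+x_\nu},
\]
which vanishes exactly when~\eqref{eq:r} holds.
\end{proof}

\begin{remark} \label{rem:dictionary}
In~\cite{MK}, an RS tensor of totally zero weight is described by
$n^2+\eps n$ coefficients. They amount to the following independent
components, where $\mu\ne\nu$ and $\alpha^{(\epsilon)}_\mu=0$ in even
dimensions:
\begin{align*}
	\Omega_{\mu\nu}&=4R(e_\mu,\hat e_\mu,e_\nu,\hat e_\nu), &
	\alpha_{\mu\nu}+\alpha^{(\epsilon)}_\mu+\alpha^{(\epsilon)}_\nu
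		&=-8R(e_\mu,e_\nu,e_\mu,e_\nu), \\
	3\Omega_{\mu\mu}-2\alpha^{(\epsilon)}_\mu
		&=8R(e_\mu,\hat e_\mu,e_\mu,\hat e_\mu), &
	\alpha^{(\epsilon)}_\mu&=-8R(e_\mu,\hat e_0,e_\mu,\hat e_0).
\end{align*}
With $d_\mu=-8s_\mu$, formulas~\eqref{eq:Rsr} and~\eqref{eq:r} give
\[
	\Omega_{\mu\nu}=\frac{x_\mu d_\nu-x_\nu d_\mu}{x_\mu^2-x_\nu^2}, \quad
	\alpha_{\mu\nu}=\frac{x_\mu d_\mu-x_\nu d_\nu}{x_\mu^2-x_\nu^2}
		-\eps\Big(\frac{d_\mu}{x_\mu}+\frac{d_\nu}{x_\nu}\Big), \quad
	\alpha^{(\epsilon)}_\mu=\eps\frac{d_\mu}{x_\mu},
\]
while $\Omega_{\mu\mu}=\frac83r_{\mu\mu}+\frac23\eps d_\mu/x_\mu$ is
free. The rank of~\eqref{eq:IC} on these tensors is $n^2+\eps n-2n$. This
is the form in which Theorem~\ref{th:IC} appears
in~\cite[Thms.~5, 6]{MK}.
\end{remark}

\section{Solution of the II. Bianchi identity} \label{sec:Bianchi}

From now on, $h$ is the principal tensor and $\nabla$ the Levi-Civita
connection of a fixed metric~\eqref{eq:metric}. The second Bianchi
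identity for an RS tensor field $R$ is
\begin{equation} \label{eq:B2}
	\cyc(\nabla_wR)(u\wedge v)=0 .
\end{equation}
We write $\pd_\mu=\pd/\pd x_\mu$.

\subsection{The differential constraint}

\begin{theorem}[II. Bianchi identity] \label{th:Bianchi}
If an RS tensor field $R=R_{s,r}$ satisfies~\eqref{eq:B2}, then
$\nabla_wS=R(\nabla_wh)$ for all $w$, and consequently
\begin{equation} \label{eq:ds}
	\dd s_\mu=\sum_\nu r_{\mu\nu}\,\dd x_\nu .
\end{equation}
\end{theorem}

\begin{proof}
Put $T_w=\nabla_wS-R(\nabla_wh)$. Differentiating $[h,S]=0$ and
using~\eqref{eq:sect}, we get
$[h,\nabla_wS]=[S,\nabla_wh]=[h,R(\nabla_wh)]$. Hence $T_w\in\tor$.

Next, differentiate~\eqref{eq:sect} and use $\nabla_wh=w\wedge\xi$:
\[
	[h,(\nabla_wR)(u\wedge v)]
	=[T_w,u\wedge v]+[R(w\wedge\xi),u\wedge v]+[R(u\wedge v),w\wedge\xi].
\]
Expanding the commutators, the cyclic sum of the last two terms is
\[
	\Big(\cyc R(u\wedge v)w\Big)\wedge\xi
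	+\cyc w\wedge\big(R(u\wedge v)\xi+R(v\wedge\xi)u+R(\xi\wedge u)v\big),
\]
which vanishes by~\eqref{eq:B1}. So~\eqref{eq:B2} implies
$\cyc[T_w,u\wedge v]=0$.

Take $(u,v,w)=(m_j,m_k,m_l)$ with $j,k,l$ distinct. Every $T_w$ is
diagonal in the basis $m_j$. The three terms of the sum are therefore
multiples of the independent bivectors $m_j\wedge m_k$, $m_k\wedge m_l$,
$m_l\wedge m_j$, and they vanish separately. Fix $l$ and write
$T_{m_l}m_j=\tau_jm_j$. We have shown that any two of the $D-1\ge3$
numbers $\tau_j$, $j\ne l$, add up to zero, so all of them vanish. Then
$\tau_l=0$ too, because $T_{m_l}$ is trace-free. Thus $T=0$.

Finally, by~\eqref{eq:dot},
\[
	w(s_\mu)=\ip{\nabla_wS}{h_\mu}=\ip{\nabla_wh}{Rh_\mu}
	=\sum_\nu r_{\mu\nu}\,w(x_\nu). \qedhere
\]
\end{proof}

Equation~\eqref{eq:ds} says that $\pd s_\mu/\pd\psi_q=0$ and
$r_{\mu\nu}=\pd_\nu s_\mu$. For $\mu=\nu$, in the notation of
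Remark~\ref{rem:dictionary}, this is
$\Omega_{\mu\mu}=-\frac13\pd_\mu d_\mu+\frac23\eps d_\mu/x_\mu$. For
$\mu\ne\nu$, it turns~\eqref{eq:r} into
\begin{equation} \label{eq:PDE}
	\pd_\nu s_\mu=2\,\frac{x_\nu s_\mu-x_\mu s_\nu}{x_\mu^2-x_\nu^2}
	\qquad(\mu\ne\nu).
\end{equation}
These are the two constraints of~\cite[Thm.~7]{MK}.

\subsection{Integration of the constraint}

The right-hand side of~\eqref{eq:PDE} is symmetric in $\mu,\nu$. So
locally $s_\mu=\pd_\mu f$, and~\eqref{eq:PDE} becomes
\begin{equation} \label{eq:ED}
	\pd_\mu\pd_\nu\big[(x_\mu^2-x_\nu^2)f\big]=0 \qquad(\mu\ne\nu).
\end{equation}
This is a system of Euler-Poisson-Darboux type, and its solutions are
familiar from the theory of separable potentials. As in~\cite{MK}, we use
induction on $n$ and the integrating factor $U_n$. The induction step
becomes short if one first restricts to a hyperplane.

\begin{theorem} \label{th:PDE}
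Consider a connected, simply connected open set in the coordinates
$x_\mu$, on which the $x_\mu^2$ are distinct. The solutions
of~\eqref{eq:PDE} there are exactly
\begin{equation} \label{eq:f}
	s_\mu=\pd_\mu f, \qquad f=\sum_\mu\frac{Y_\mu}{U_\mu},
\end{equation}
where each $Y_\mu$ is locally a function of $x_\mu$ alone. The $Y_\mu$
are unique up to $Y_\mu\mapsto Y_\mu+p(x_\mu^2)$, with one polynomial $p$
of degree less than $n$. The same holds on such a set in the coordinates
$x_\mu,\psi_q$, for solutions with $\pd s_\mu/\pd\psi_q=0$.
\end{theorem}

\begin{proof}
We first work on a product of intervals.

\emph{Each $Y_\kappa/U_\kappa$ solves~\eqref{eq:ED}.} The function
$(x_\mu^2-x_\nu^2)Y_\kappa/U_\kappa$ is independent of $x_\nu$ if
$\kappa=\mu$, and of $x_\mu$ if $\kappa=\nu$. Otherwise it is a sum of
two functions of these kinds, as one sees by writing
$x_\mu^2-x_\nu^2=(x_\mu^2-x_\kappa^2)-(x_\nu^2-x_\kappa^2)$.

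\emph{Every solution $f$ of~\eqref{eq:ED} has the form~\eqref{eq:f}.}
This is trivial for $n=1$. For $n>1$, fix a value $a$ of $x_n$. The
restriction of $f$ to $x_n=a$ solves the system in $n-1$ variables. By
induction it equals the restriction of some $\sum_{\mu<n}Y_\mu/U_\mu$,
since the extra factor $a^2-x_\mu^2$ in $U_\mu$ can be absorbed in
$Y_\mu$. After subtracting this solution, we may assume that $f=0$ on
$x_n=a$. For $\nu<n$, the function $\pd_\nu[(x_\nu^2-x_n^2)f]$ is
independent of $x_n$ by~\eqref{eq:ED} and vanishes on $x_n=a$. So it
vanishes identically. Thus $\pd_\nu(U_nf)=0$ for all $\nu<n$, which means
that $f=Y_n(x_n)/U_n$.

\emph{Uniqueness.} By~\eqref{eq:Lagrange}, adding $p(x_\mu^2)$ to each
$Y_\mu$ changes $f$ by a constant. Conversely, let $f$ be constant.
Subtracting an interpolating polynomial, we make all $Y_\mu$ vanish at
one point, and then $f=0$. On the line through that point in the
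$x_\mu$-direction we have $f=Y_\mu/U_\mu$, so $Y_\mu=0$.

On a general domain, two local choices of $(Y_1,\dots,Y_n)$ differ near
any common point by such a polynomial. Hence a local choice continues
uniquely along every path. On a simply connected domain the continuation
is single-valued.
\end{proof}

\begin{remark}
If the level sets of $x_\mu$ in the domain are connected, then $Y_\mu$ is
globally a function of $x_\mu$. In general the word ``locally'' cannot be
dropped, and~\cite[Thm.~8]{MK} has to be read in this sense. For example,
let $n=2$ and join the rectangles $(1,3)\times(4,5)$ and
$(1,3)\times(6,7)$ by $(1,2)\times(4,7)$. Take $Y_2=0$, and let $Y_1$
vanish except on the second rectangle, where it is a bump function of
$x_1$ supported in $(2,3)$. No added polynomial makes $Y_1$ a global
function of $x_1$.
\end{remark}

\subsection{Conclusion of the proof}

A function $f(x_1,\dots,x_n)$ can be regarded as a function of the
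$2$-form $h$, defined on a small open subset of $\Lambda^2V$. We denote
its Hessian, a self-adjoint operator on $\Lambda^2V$, by $\Hess f$.
Evaluating it at the principal tensor in each tangent space gives a
tensor field.

\begin{lemma} \label{lem:Hess}
We have $\Hess f=R_{s,r}$, with $s_\mu=\pd_\mu f$ and
$r_{\mu\nu}=\pd_\mu\pd_\nu f$. If $f$ solves~\eqref{eq:ED}, then
$\Hess f$ is an RS tensor field that satisfies~\eqref{eq:IC}
and~\eqref{eq:B2}.
\end{lemma}

\begin{proof}
Let $R=\Hess f$. By~\eqref{eq:dot}, the gradient of $f$ on $\Lambda^2V$
is $S=\sum_\mu(\pd_\mu f)h_\mu$. Differentiating $[h,S]=0$ in a direction
$B\in\Lambda^2V$ gives $[h,RB]=[S,B]$, which is~\eqref{eq:sect}. The
$x_\mu$ are linear coordinates along $\tor$, so
$\ip{Rh_\mu}{h_\nu}=\pd_\mu\pd_\nu f$. This proves the first claim.

If $f$ solves~\eqref{eq:ED}, then~\eqref{eq:r} holds. By
Theorem~\ref{th:IC}, the Hessian is RS and satisfies~\eqref{eq:IC}, both
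at $h$ and at all nearby $2$-forms. Let $\Phi$ be the third derivative of
$f$ at $h$, a symmetric trilinear form on $\Lambda^2V$. For each $B$, the
tensor $\Phi(B,\cdot,\cdot)$ is a derivative of RS tensors and hence RS.
The chain rule, in an orthonormal frame that is parallel along a curve
with tangent $w$, gives
\[
	\ip{(\nabla_wR)(u\wedge v)}{B}=\Phi(\nabla_wh,u\wedge v,B)
	=\Phi(B,u\wedge v,w\wedge\xi).
\]
The cyclic sum of this vanishes by the first Bianchi identity for
$\Phi(B,\cdot,\cdot)$.
\end{proof}

\begin{theorem}[Characterization of the curvature] \label{th:main}
Let $\man$ be a connected, simply connected open subset of a
Kerr-NUT-(A)dS space~\eqref{eq:metric} of dimension $D\ge4$.

(a) The RS tensor fields on $\man$ that satisfy the integrability
condition~\eqref{eq:IC} and the second Bianchi identity~\eqref{eq:B2} are
exactly
\begin{equation} \label{eq:main}
	R=-\frac12\Hess\sum_\mu\frac{Y_\mu}{U_\mu},
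\end{equation}
where each $Y_\mu$ is locally a function of $x_\mu$ alone.

(b) The Riemann tensor $R^g$ is the case $Y_\mu=X_\mu+\eps c/x_\mu^2$.

(c) Near any point, every tensor~\eqref{eq:main} has the same Darboux
components as the Riemann tensor of some Euclidean Kerr-NUT-(A)dS metric.
\end{theorem}

\begin{proof}
(a) Let $R$ satisfy both conditions. By Theorem~\ref{th:IC}, $R=R_{s,r}$.
By Theorem~\ref{th:Bianchi}, $r_{\mu\nu}=\pd_\nu s_\mu$, and $s$ is a
solution of~\eqref{eq:PDE} with $\pd s_\mu/\pd\psi_q=0$.
Theorem~\ref{th:PDE} and Lemma~\ref{lem:Hess} now give~\eqref{eq:main},
after rescaling the $Y_\mu$. The converse is the second claim of
Lemma~\ref{lem:Hess}.

(b) The Ricci identity applied to~\eqref{eq:CKY} reads
\[
	[h,R^g(u\wedge v)]=v\wedge\nabla_u\xi-u\wedge\nabla_v\xi .
\]
This is~\eqref{eq:sect} with $Su=-\nabla_u\xi$. Since $R^g$ also
satisfies~\eqref{eq:B2}, we have $R^g=\Hess f$ with $\pd_\mu f=s_\mu$.
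By~\eqref{eq:CKY} and~\eqref{eq:dot},
\[
	-\tfrac12\,u\ip\xi\xi=\ip{Su}{\xi}=\ip{S}{\nabla_uh}
	=\sum_\mu s_\mu\,u(x_\mu)=u(f).
\]
So $f=-\frac12\ip\xi\xi$ up to a constant. By~\eqref{eq:metric}
and~\eqref{eq:Lagrange},
\[
	\ip\xi\xi=\sum_\mu\frac{X_\mu}{U_\mu}+\frac{\eps c}{A^{(n)}}
	=\sum_\mu\frac{X_\mu+\eps c/x_\mu^2}{U_\mu}.
\]

(c) Put $\tilde X_\mu=Y_\mu-\eps c/x_\mu^2+p(x_\mu^2)$. Choose the
polynomial $p$, of degree less than $n$, by interpolation so that all
$\tilde X_\mu/U_\mu$ are positive at the given point. Near that point,
$\tilde X_\mu$ and $c$ define a Euclidean metric of the
form~\eqref{eq:metric}. By~(b) and~\eqref{eq:Lagrange}, its Riemann
tensor is the Hessian of the same function $f$ as $R$. By
Lemma~\ref{lem:Hess} and~\eqref{eq:Rsr}, the Darboux components of
$\Hess f$ depend only on $f$ and the $x_\mu$.
\end{proof}

\section{Discussion} \label{sec:discuss}

The proof shows that the curvature of a Kerr-NUT-(A)dS space is
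$R^g=-\frac12\Hess\ip\xi\xi$, where the squared norm of $\xi$ is regarded
as a function of the principal tensor. Written out by means
of~\eqref{eq:Rsr}, this is the formula of~\cite{HHOY}. We end with two
comments on the program of~\cite{MK}, which aims to characterize the
metrics by curvature alone.

\paragraph{The role of the background.}
In Theorem~\ref{th:main}(a), the connection enters only through the
equation $\nabla_uh=u\wedge\xi$, and the value of $\xi$ is never used.
This explains why the space of solutions does not depend on the functions
$X_\mu$ of the background. Like the result of~\cite{MK}, however, the
theorem assumes that a principal tensor is given. It is not an intrinsic
characterization of the metrics.

\paragraph{Derivatives of the curvature.}
It is asked in~\cite{MK} whether $h$ can be recovered once covariant
derivatives of $R^g$ are admitted. The reflection argument of
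Theorem~\ref{th:nogo} rules out an explicit formula of the following
kind. Let $H$ be a $2$-form built from $g$, $R^g$ and its covariant
derivatives by tensor products, contractions and linear combinations,
without the volume form. Given a point with Killing coordinates
$\psi_q^0$, the map $\psi_q\mapsto2\psi^0_q-\psi_q$ is a local isometry
of~\eqref{eq:metric} fixing that point. It is the analog of the familiar
$t$--$\varphi$ reflection of the Kerr metric. It preserves $H$ and
reverses each $h_\mu$, so $\ip{H}{h_\mu}=0$ for all $\mu$. In particular,
$H$ is nowhere a non-zero multiple of $h$. This argument does not exclude
constructions that determine $h$ only up to sign.

\end{document}
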